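\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eqA}{\mathscr{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Alt}{\mathrm{Alt}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Bl}{Bl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
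\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{oproblem}[theorem]{Open Problem}

\begin{document}

\title{Coalescence of instabilities in deformations of map germs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58K60; Secondary 32S30, 32S35, 14C05}
\keywords{Deformations of map germs, coalescence, image Milnor number, Hodge filtration}

\begin{abstract}
Gim\'enez Conejero conjectured that a deformation of an $\eqA$-finite germ $f:(\CC^n,S)\to(\CC^{n+1},0)$ with contractible image has at most one instability. This is the analogue for mappings of the non-splitting theorem of Gabrielov, Lazzeri and L\^e. We prove the conjecture for $n\leq 8$, in any corank and for any number of branches. We also prove it for every $n$ when the local algebras of $f$ are quotients of the local ring of a node, which includes all germs of corank one. We show that it is false for every $n\geq16$. The proof turns a coalescence into a decomposition of microlocal multiplier ideals, and excludes this decomposition by means of Hilbert schemes of points.
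\end{abstract}

\maketitle

\section{Introduction}

This work is about the way in which the instability of an $\eqA$-finite germ $f:(\CC^n,S)\to(\CC^{n+1},0)$ can break up in a deformation $f_t$. For isolated hypersurface singularities the answer is a classical theorem of Gabrielov \cite{Gab}, Lazzeri \cite{Laz} and L\^e \cite{Le}: a contractible fiber of a deformation has at most one singular point. There are versions for isolated complete intersection singularities (\textsc{icis}) in \cite{CNOT} and for functions on singular spaces in \cite{GLN}, whereas general curve singularities can coalesce \cite{BG}.

Gim\'enez Conejero conjectured in \cite[Section 7]{GC} that the same is true for mappings: if $\im f_t$ is contractible, then $f_t$ has at most one instability. That problem motivated the study in \cite{GC} of the multiple point spaces of germs of corank one, and it was left open there. The known theorems do not apply directly, because images have non-isolated singularities and because, in higher corank, the multiple point spaces are no longer \textsc{icis}.

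We prove the conjecture for all germs with $n\leq8$, and in every dimension for a class of germs that contains those of corank one (Theorem~\ref{thm:main}). We disprove it for every $n\geq16$ (Theorem~\ref{thm:false}). For the remaining germs with $9\leq n\leq15$ it stays open. The standard facts on stability, $\eqA$-finiteness and the image Milnor number $\mu_I$ that we use can be found in \cite{MN}.

\medskip

In Section~\ref{sec:critical} we consider the space $C$ of critical points of the equations of the images in a large unfolding. These points count the homology of the images, by a theorem of Siersma \cite{Sie}, and they were used in \cite{BNP,GN2} to study the Mond conjecture. Gabrielov's argument shows that a coalescence divides $C$ into two parts with orthogonal vanishing cycles. For hypersurfaces with isolated singularity this is already a contradiction, since $C$ is smooth. For mappings $C$ may be singular, and the rest of the proof deals with this difficulty.

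In Section~\ref{sec:ideals} we show that such a division of $C$ forces Saito's microlocal multiplier ideals, restricted to $C$, to decompose as direct sums (Theorem~\ref{thm:split}). As in Varchenko's approach to the Hodge theory of isolated singularities, the information is read from the asymptotics of periods.

In Section~\ref{sec:nodal} we compute these ideals at the stable singularities that we call \textsl{nodal}, and find that they cannot decompose (Theorem~\ref{thm:hodge} and Corollary~\ref{cor:nodal}). We use the alternating resolution of Goryunov and Mond \cite{GM}, with Hilbert schemes in place of multiple point spaces.

A germ with $n\leq 8$ can have an arbitrarily complicated local algebra. Nevertheless, we prove in Section~\ref{sec:corank} that the two parts of $C$ would have to meet at a nodal point. The main results follow in Section~\ref{sec:conj}, and Section~\ref{sec:open} lists what remains to be done.

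\section{The critical space and its vanishing cycles}\label{sec:critical}

\subsection{The critical space}
Let $f:(\CC^n,S)\to(\CC^m,0)$ be $\eqA$-finite, where $m=n+1$ throughout, and let $f_t$ be a deformation of $f$. We enlarge it to
\[ f_u=f_t+P,\qquad u=(t,P,a)\in U. \]
Here $P$ consists of one polynomial map $\CC^n\to\CC^m$ of degree at most $d$ for each point of $S$, with $d$ large, $a$ is a linear form on $\CC^m$ on which $f_u$ does not depend, and $U$ is a small ball. The unfolding $F(x,u)=(f_u(x),u)$ is stable. Fix a Milnor ball $B\subset\CC^m$ for $\im f$; all images are taken inside $B$. Put $T=B\times U$ and $\XX=\im F\subset T$.

For $z=(y,u)\in\XX$, let $Z_z$ be the finite scheme $f_u^{-1}(y)$. We call its length the \textit{length of $z$}. For a subscheme $Z\subseteq Z_z$, consider the linear map
\[ \theta_Z:\OO_Z^n\oplus\CC^m\longrightarrow\OO_Z^m,\qquad (\eta,v)\longmapsto df_u(\eta)+v. \]
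By Mather's criterion, $f_u$ is stable at $y$ if, and only if, $\theta_{Z_z}$ is onto. The points where this fails form an analytic set $\II\subset \XX$, which is finite over $U$.

Let $G_0$ be a reduced equation of $\XX$ that does not depend on $a$, and put $G=e^{a(y)}G_0$. Near a point of $\XX\setminus\II$ the pair $(T,\XX)$ is a trivial family over $U$. Hence, the {\L}ojasiewicz gradient inequality gives
\begin{equation}\label{eq:stable}
|G|=o(|\partial_yG|)\quad\text{and}\quad|\partial_uG|=O(|\partial_yG|)\qquad\text{at the points of }\XX\setminus\II.
\end{equation}

\begin{definition}
The \textit{critical space} $C\subset T$ is the closure of $C^\circ=\{G\neq0,\ \partial_yG=0\}$.
\end{definition}

The equations of $C^\circ$ read $a=-\partial_y\log G_0$, so $C^\circ$ is smooth of codimension $m$. By \eqref{eq:stable}, $C\cap\XX\subseteq\II$, and so $C$ is finite over $U$. For general $u$, the points of $C$ over $u$ are Morse points of $G(\cdot,u)$. Their critical values are distinct, because the logarithmic derivative of a critical value with respect to $a$ is the critical point itself.

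By \cite[Theorem 2.3]{Sie}, $\im f_u$ has the homotopy type of a wedge of $n$-spheres, and
\begin{equation}\label{eq:siersma}
\beta_n(\im f_u)=\sum_{(y,u)\in C^\circ}\mu\big(G(\cdot,u);y\big).
\end{equation}
In the nice dimensions, $n\leq14$, the general $f_u$ is locally stable and every unstable germ has $\mu_I>0$, by \cite{GN2}. Applying \eqref{eq:siersma} near each instability, we obtain
\begin{equation}\label{eq:weak}
C\cap\XX=\II\qquad\text{if }n\leq14.
\end{equation}

\subsection{Splittings}
We want vanishing cycles of even dimension. Put $H=G$ if $m$ is odd, and $H=G+w^2$ if $m$ is even. In the second case we count the new variable $w$ among the coordinates $y$, take a Milnor ball in $\CC^{m+1}$, and regard $C$ as a subset of $\{w=0\}$. The number $m'\geq3$ of coordinates $y$ is then odd.

Let $D$ be a small disc with coordinate $c$, and let $\Delta\subset U\times D$ be the image of $C$ under $(u,H)$. After shrinking $U$, this map is a locally trivial fibration over the complement of $\Delta\cup\{c=0\}$. Indeed, $(T,\XX)$ is locally trivial over $U$ near the boundary sphere, so the fibers are transverse to the sphere, by Thom's condition for $G(\cdot,0)$. A path that ends at a general point of the image of a component of $C$ defines a \textit{vanishing cycle} of that component in the middle homology of the fiber. It has self-intersection $\pm2$. Up to sign, the vanishing cycles of one component form a single orbit of the monodromy group.

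All this can be repeated, with a smaller ball, at any point of $\II$.

\begin{definition}
We say that $C$ \textit{splits} at $z\in C\cap\XX$ if the irreducible components of $(C,z)$ can be divided into two non-empty sets, with unions $C_1$ and $C_2$, so that every vanishing cycle of $C_1$ is orthogonal to every vanishing cycle of $C_2$.
\end{definition}

\begin{remark}\label{rem:local}
In that case $C_1\cap C_2\subset\XX$, since $C^\circ$ is smooth. Moreover, $C$ splits at every point of $C_1\cap C_2$ close to $z$, because the vanishing cycles at such a point are among those at $z$.
\end{remark}

The next proof is Gabrielov's \cite{Gab}, with one more loop around $c=0$.

\begin{proposition}\label{prop:gab}
Assume that there are parameters $u_0$ arbitrarily close to $0$ such that the fiber of $C$ over $u_0$ lies in $\XX$ and has at least two points. Then $C$ splits at the origin.
\end{proposition}
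\begin{proof}
Take a representative of $C$ whose components are those of the germ. Choose such a $u_0$, and disjoint Milnor balls $B_1,\dots,B_r$ around the points of the fiber. There is a disc $D'\subset D$ such that, for a general $u_1$ close to $u_0$, all critical values of $H(\cdot,u_1)$ lie in $D'$ and each $B_i$ cuts out a subfibration over their complement in $D'\setminus\{0\}$. Let $\Lambda_i$ be the image, in the homology of a fiber, of the homology of its part in $B_i$. These groups are pairwise orthogonal, and they are invariant under the loops in $\{u_1\}\times D'$. Such loops generate the fundamental group of the complement of $\Delta\cup\{c=0\}$, because this hypersurface is finite over $U$ and $u_1$ is general. Hence, each $\Lambda_i$ is invariant under the whole monodromy group.

Every component of $C$ has a point over $u_1$, in some $B_i$. Then one of its vanishing cycles lies in $\Lambda_i$, and so all of them do. The index $i$ is unique, since these cycles have non-zero self-intersection, and every index occurs. Take for $C_1$ the union of the components with $i=1$, and for $C_2$ the union of the others.
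\end{proof}

\section{Splittings and microlocal multiplier ideals}\label{sec:ideals}

We work with germs at a point $z\in C\cap\XX$. Until the end of Lemma~\ref{lem:regular}, $H$ may be either $G$ or $G+w^2$, whatever the parity of $m$. Consider the $\DD_{T\times\CC}$-module
\[ \BB=\OO_{T\times\CC}\big[(H-c)^{-1}\big]\big/\OO_{T\times\CC}=\bigoplus_{j\geq0}\OO_T\,\partial_c^j\delta, \]
where $\delta$ is the class of $(H-c)^{-1}$. Let $F_j\BB$ be the part of degree at most $j$ in $\partial_c$, and call the coefficient of $\partial_c^j\delta$ the \textit{symbol} of an element of $F_j\BB$. Let $V$ be the Kashiwara--Malgrange filtration along $c=0$, with $\partial_cc-\alpha$ nilpotent on $\gr_V^\alpha$. For $0<\alpha\leq1$, the symbols of the elements of $F_jV^\alpha\BB$ form an ideal $I_j^\alpha(H)\subseteq\OO_T$. It is the microlocal multiplier ideal $\widetilde V^{j+\alpha}\OO_T$ of \cite{S3}.

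We use the following known facts.
\begin{enumerate}[(V1)]
\item The $V$-filtration is the only good filtration with the stated nilpotency, and each $V^\alpha$ is an exact functor. If a regular holonomic module is $\OO$-coherent outside $c=0$, then its $V^\alpha$ is $\OO$-coherent for $\alpha>0$, since it is a Deligne lattice (see \cite[Section 3.1]{S1} and \cite{Del}).
\item The sum $R=\bigoplus_jI^\alpha_j(H)$ is a finite module over the Rees algebra of $J=(H,\partial_yH,\partial_uH)$. The quotient $R/HR=\gr^F(V^\alpha\BB/V^{\alpha+1}\BB)$ is an iterated extension of graded modules of nearby cycles. Hence, it is Cohen--Macaulay, with conic Lagrangian support in $T^*T$ (see \cite[Sections 3.2 and 5.1]{S1}).
\item The restriction of $I_{j+1}^{1/2}(G+w^2)$ to $w=0$ is $I_j^1(G)$. This is a case of the Thom--Sebastiani theorem for microlocal multiplier ideals \cite{MSS}.
\end{enumerate}

Let $\Bl\to T$ be the blow-up of $J$, and denote by $\xi_y$ and $\xi_u$ the homogeneous coordinates that correspond to $\partial_yH$ and $\partial_uH$. The coordinate that corresponds to $H$ vanishes over $H=0$, by the {\L}ojasiewicz inequality.

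\begin{lemma}\label{lem:regular}
The set $\widetilde C=\Bl\cap\{\xi_y=0\}$ is the closure of $C^\circ$ in $\Bl$. Furthermore, for $j\gg0$, every element of $I_j^\alpha(H)$ that vanishes on $C$ belongs to $\sum_i\partial_{y_i}H\cdot I_{j-1}^\alpha(H)$.
\end{lemma}
\begin{proof}
By (V2), the part of $\Bl$ over $H=0$ is a Legendrian subvariety of $\PP T^*T$. Its intersection with $\{\xi_y=0\}$ lies over $\II$, by \eqref{eq:stable}. Hence, it maps with finite fibers to $\PP T^*U$, and its image is tangent to the contact structure. So it has dimension less than $\dim U$. Every component of $\widetilde C$ has dimension at least $\dim U$, which proves the first claim.

By (V2), $R$ defines a maximal Cohen--Macaulay sheaf on $\Bl$. We have just seen that the $\xi_{y_i}$ form a regular sequence on it. The quotient has no embedded components, so it injects into its restriction to the smooth space $C^\circ$. For $j\gg0$, the module $R_j/\sum_i\xi_{y_i}R_{j-1}$ injects into the sections of the $j$-th twist of this quotient. This gives the second claim.
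\end{proof}

\begin{theorem}\label{thm:split}
Assume that $C=C_1\cup C_2$ splits at $z$. Then, for $j\gg0$ and every $\phi\in I^1_j(G)$, there is $\psi\in I_j^1(G)$ such that $\psi=\phi$ on $C_1$ and $\psi=0$ on $C_2$.
\end{theorem}
\begin{proof}
Take $H$ as in Section~\ref{sec:critical}, so that $m'$ is odd. By (V3), it is enough to prove the statement for all the ideals $I_j^\alpha(H)$.

\smallskip
\textit{Step 1: periods.} Let $\Delta_i$ be the image of $C_i$, and let $L_i$ be the local system spanned by the vanishing cycles of $C_i$. For a flat section $\gamma$ of $L_i$, put
\[ \per_i\big(\phi\,\partial_c^j\delta\big)(\gamma)=\partial_c^j\int_{\gamma(u,c)}\frac{\phi\,dy}{d_yH}. \]
This makes sense for germs, since the fibration does not depend on the Milnor ball. Up to a constant, it is the integral of $\phi\,\partial_c^j(H-c)^{-1}dy$ over the Leray tube of $\gamma$. Hence, $\per_i$ is $\DD_{U\times D}$-linear and it vanishes on $\partial_y\BB$.

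The periods of $F_0\BB$ are bounded at general points of $\Delta$, where the singularity is Morse. They are $O(|c|^{-1})$ at general points of $c=0$, by resolution of singularities. By Deligne's regularity criterion \cite{Del}, they lie in one coherent subsheaf of the regular meromorphic extension of the dual of $L_i$. Put $\per=(\per_1,\per_2)$. It follows that
\[ \MM_i=\per_i(\BB)\quad\text{and}\quad\MM=\per(\BB)\subseteq\MM_1\oplus\MM_2 \]
are germs of regular holonomic modules, and that each $\per(F_j\BB)$ is finite over $\OO_{U\times D}$.

The module $V^\beta\BB$ is generated by some $F_jV^\beta\BB$ under $\partial_y$, $\partial_u$ and $c\partial_c$. Since $\per$ kills $\partial_y\BB$, its image is finite over $V^0\DD_{U\times D}$. By the uniqueness in (V1),
\begin{equation}\label{eq:V}
\per(V^\alpha\BB)=V^\alpha\MM\quad\text{and}\quad\per_i(V^\alpha\BB)=V^\alpha\MM_i.
\end{equation}

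\smallskip
\textit{Step 2: the quotient $\MM_{12}=(\MM_1\oplus\MM_2)/\MM$ is $\OO$-coherent outside $c=0$.} Filter $\MM_i$ by the images of the $F_j\BB$. For $j\geq1$, the $j$-th graded piece is a quotient of $\OO_T/(\partial_yH)$, on which $c$, $\partial_u$ and $\partial_c$ act as $H$, $-\partial_uH$ and $1$. Therefore, outside $c=0$, the characteristic variety of $\MM_i$ lies in the union of the zero section and the conormal variety of $\Delta$.

By the Picard--Lefschetz formula and the orthogonality, $L_1$ has trivial monodromy around $\Delta_2$. So the periods in $\MM_1$ are holomorphic at general points of $\Delta_2$, and the same holds for $\MM_2$ and $\Delta_1$. Since $\MM_{12}$ is a quotient of both $\MM_1$ and $\MM_2$, its characteristic variety contains no component of the conormal variety of $\Delta$. This variety is Lagrangian, so it lies in the zero section outside $c=0$, as claimed.

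\smallskip
\textit{Step 3: separation of periods.} By (V1), $V^\alpha\MM_{12}$ is finite over $\OO_{U\times D}$. Hence, the surjection
\[ V^\alpha\BB\longrightarrow V^\alpha\MM_{12},\qquad v\longmapsto\big[(\per_1v,0)\big], \]
is already onto on some $F_{j_0}V^\alpha\BB$. We take $j_0$ so large that Lemma~\ref{lem:regular} holds for $j>j_0$. Let $j>j_0$ and let $v\in F_jV^\alpha\BB$ have symbol $\phi$. Subtracting an element of $F_{j_0}V^\alpha\BB$, we may assume that $(\per_1v,0)\in\MM$. By exactness of $V^\alpha$ and \eqref{eq:V}, there is $v'\in V^\alpha\BB$ with
\[ \per_1v'=\per_1v\quad\text{and}\quad\per_2v'=0. \]
Choose $v'\in F_l\BB$ with $l\geq j$ minimal, and let $\psi\in I_l^\alpha(H)$ be its symbol.

Let $p$ be a general point of $C$. The period of $v'$ over the cycle that vanishes at $p$ has the form
\[ \big(c-H(p)\big)^{m'/2-1-l}\Big(\kappa\,\psi(p)+O\big(c-H(p)\big)\Big), \]
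where $\kappa\neq0$ because $m'$ is odd. So $\psi=0$ on $C_2$. If $l>j$, then also $\psi=0$ on $C_1$. In that case Lemma~\ref{lem:regular} lets us lower the degree of $v'$ by subtracting an element of $\partial_yV^\alpha\BB$, which has no periods. This contradicts the choice of $l$. Therefore $l=j$, and comparison of the leading terms gives $\psi=\phi$ on $C_1$.
\end{proof}

\section{Hodge filtration of nodal images}\label{sec:nodal}

\begin{definition}
A finite scheme is \textit{nodal} if each of its local algebras is a quotient of $\CC\{x,x'\}/(xx')$. A finite map germ is \textit{nodal} if its central fiber is nodal, and a point $z\in\XX$ is \textit{nodal} if $Z_z$ is nodal.
\end{definition}

These algebras are Mather's $A_k$, $I_{a,b}$ and $III_{a,b}$. In particular, germs of corank one are nodal. The condition is open, by the Morse lemma with parameters.

\subsection{Hilbert schemes of the fibers}
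Let $Q$ be a nodal local algebra of length $q$. Every ideal of the node has two generators, so $Q$ is defined in $\CC^2$ by three equations, the first one with a Morse point. Let $\mathcal P$ be the space of polynomials on $\CC^2$ of degree at most $d$, for large $d$. Adding general terms of high order, we obtain a point of $\mathcal P^3$ whose scheme of zeros in $\PP^2$ is $\operatorname{Spec}Q$. Over a Zariski neighbourhood $A\subset\mathcal P^3$ of this point, the projection
\[ \nu:N=\{(p,\varphi)\in\CC^2\times A:\varphi(p)=0\}\longrightarrow A \]
is a finite map. It is stable, with $\dim A=\dim N+1$ and local algebra $Q$. The statements below refer to a small neighbourhood of the base point.

On the smooth variety $\Hilb^k(\CC^2)$, for $k\leq q$, consider the tautological bundle $\TT$, with fibers $\OO_Z$. Put $\KK=\ker(\mathcal P\otimes\OO\to\TT)$ and $\LL=\det\TT=\det\KK^*$. The relative Hilbert scheme
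\[ \pi_k:Y_k=\{(Z,\varphi):\varphi|_Z=0\}\longrightarrow A \]
is projective over $A$ and open in the total space of $\KK^{\oplus3}$. So it is smooth of dimension $\dim A-k$, with canonical bundle $\LL^3$. The map $\pi_q$ is a closed embedding.

The non-reduced subschemes form a divisor in $\Hilb^k(\CC^2)$, whose sheaf of logarithmic vector fields is $\TT^{\oplus2}$, by \cite{Sta}. Hence, the logarithmic vector fields of the corresponding divisor of $Y_k$ form a vector bundle $\EE$, with an exact sequence
\begin{equation}\label{eq:E}
0\longrightarrow\KK^{\oplus3}\longrightarrow\EE\longrightarrow\TT^{\oplus2}\longrightarrow0.
\end{equation}
Finally, let $\widetilde Y_k\to Y_k$ be the normal $\Sigma_k$-covering obtained by ordering the points of $Z$. Over the divisor of non-reduced subschemes it is generically the quotient by a transposition. In particular, every point over this divisor is fixed by a transposition.

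\begin{lemma}\label{lem:toric}
The space $\widetilde Y_k$ is locally isomorphic to a toric variety, the fibers of $\pi_k$ have dimension at most one, and
\[ R^1\pi_{k*}\big(\textstyle\bigwedge^j\EE\otimes\LL^2\big)=0\qquad\text{for }j=0,1,2. \]
\end{lemma}
\begin{proof}
Let $\mathcal H_k$ be the relative Hilbert scheme of the family of curves $xx'=\tau$. We recall Ran's description of it \cite{Ran}. Each $\OO_Z$ has one of the bases
\[ x'^b,\dots,x',1,x,\dots,x^{k-1-b},\qquad 0\leq b<k, \]
because $Z$ degenerates under $(\CC^*)^2$ to a monomial subscheme of the node. Each basis defines an affine chart. On the toric variety $\Pi=\{x_1x_1'=\dots=x_kx_k'\}$ of ordered $k$-tuples, the determinants of these monomials are
\[ \sigma_b=\pm\,\tau^{b(b+1)/2}(x_1\cdots x_k)^{-b}\prod_{i<l}(x_i-x_l). \]
Therefore, the normal $\Sigma_k$-covering $\widetilde{\mathcal H}_k$ of $\mathcal H_k$ is the normalized closure of the graph of $[\sigma_0:\dots:\sigma_{k-1}]$. This map is monomial, so $\rho:\widetilde{\mathcal H}_k\to\Pi$ is a proper birational toric morphism, and $R^1\rho_*\OO=0$. Consecutive ratios $\sigma_{b+1}/\sigma_b$ differ by the factor $\pm\tau$. So the fibers of $\rho$ over $\tau=0$ are finite over a chain of lines, and the other fibers are points.

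By the Morse lemma, $\varphi_1=xx'-\tau$ in coordinates that depend on $\varphi_1$, where $\tau:A\to\CC$ is a submersion. Then $\widetilde Y_k$ is the closed subspace of $\widetilde{\mathcal H}_k\times_\CC A$ given by $\varphi_2|_Z=\varphi_3|_Z=0$. These are independent linear conditions on $\varphi_2$ and $\varphi_3$, so $\widetilde Y_k$ is smooth over $\widetilde{\mathcal H}_k$. Its image in $\Pi\times_\CC A$ is finite over $A$. This proves the first two claims. As $R^1$ is right exact when the fibers have dimension at most one, it also shows that the first direct image of $\OO_{\widetilde Y_k}$ on $A$ vanishes. Hence, $R^1\pi_{k*}$ vanishes on the direct summand $\OO_{Y_k}$, and so on every globally generated sheaf.

The bundles $\TT$ and $\LL$ are globally generated, and so is $\KK\otimes\LL$, which is an exterior power of $\KK^*$. By \eqref{eq:E}, the bundle $\bigwedge^j\EE\otimes\LL^2$ is an iterated extension of globally generated bundles for $j\leq2$.
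\end{proof}

\subsection{The Hodge filtration}
We denote by $F$ also the Hodge filtration of $\OO(*\XX)$, so that $F_0\subseteq\OO\cdot G^{-1}$, and by $\Theta$ the sheaf of vector fields.

\begin{theorem}\label{thm:hodge}
Let $\XX=\{G=0\}$ be the image of a nodal stable germ $(\CC^{M-1},S)\to(\CC^M,0)$. Then $\gr^F\OO(*\XX)$ is generated by $G^{-1}$, and
\[ \gr^F\OO(*\XX)\cong\Sym\big(\Theta/\Der(-\log\XX)\big). \]
\end{theorem}
\begin{proof}
The complement of the image of a stable multi-germ is a product of complements of images of mono-germs, and the statement is compatible with products. A stable mono-germ is determined by its local algebra, up to a trivial factor. So we may assume that the germ is given by $\nu:N\to A$, with $M=\dim A$.

Let $\mu:A'\to A$ be a log resolution of $\XX$, and let $E$ be the reduced preimage of $\XX$. We claim that
\begin{equation}\label{eq:ext}
\begin{gathered}
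R\mu_*\Omega^{M-j}_{A'}(\log E)\text{ is an iterated extension of the complexes}\\
R\pi_{k*}\big(\textstyle\bigwedge^j\EE\otimes\LL^2\big),\qquad 0\leq k\leq q,
\end{gathered}
\end{equation}
where the last quotient is the one with $k=q$.

Let $\iota$ be the inclusion of $A\setminus\XX$. The alternating resolution of \cite{GM} is the exact sequence
\[ 0\to\iota_!\QQ\to\QQ_A\to\nu_*\QQ\to\textstyle\bigwedge^2\nu_*\QQ\to\dots\to\bigwedge^q\nu_*\QQ\to0. \]
Its term $\bigwedge^k\nu_*\QQ$ is the alternating part of the direct image of the constant sheaf on the $k$-fold fiber product of $N$ over $A$. We can replace this fiber product by $\widetilde Y_k$. Indeed, the two spaces agree where the $k$ points are distinct, and on both of them the other points are fixed by transpositions, so they do not contribute. The maps of the sequence are pull-backs. Hence, it is exact also in the heart of the standard $t$-structure on the derived category of mixed Hodge modules \cite[Section 4]{S2}.

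Now we take the $j$-th graded piece of the de Rham complex. For a constant sheaf this is the $j$-th Du Bois complex, which on a toric variety is the sheaf $\Omega^{[j]}$ of reflexive forms \cite[Expos\'e V]{GNPP}. Furthermore,
\[ \big(\Omega^{[j]}_{\widetilde Y_k}\big)^\Alt\cong\textstyle\bigwedge^j\EE^*\otimes\LL. \]
To see this, observe that both sheaves are reflexive on $Y_k$. In codimension one, the covering is \'etale or given by $s\mapsto s^2$. In the latter case the alternating forms are $s$ times the logarithmic ones, and $s$ generates $\LL$. We conclude that $R\mu_*\Omega^j_{A'}(\log E)(-E)$ is an iterated extension of the complexes $R\pi_{k*}(\bigwedge^j\EE^*\otimes\LL)[-k]$. Since $\dim Y_k=M-k$ and $\omega_{Y_k}=\LL^3$, Grothendieck duality gives \eqref{eq:ext}.

By \cite[Section 6]{MP1}, $R\mu_*\Omega^{M-j}_{A'}(\log E)[j]$ is quasi-isomorphic to the complex
\begin{equation}\label{eq:koszul}
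\Omega_A^{M-j}\otimes\gr_0^F\longrightarrow\cdots\longrightarrow\Omega_A^{M-1}\otimes\gr^F_{j-1}\longrightarrow\Omega_A^M\otimes\gr_j^F,
\end{equation}
which ends in degree zero. This is the part of degree $j$ of the Koszul complex of $\gr^F=\gr^F\OO(*\XX)$ over $\Sym\Theta$.

First take $j=0$, and write $F_0=\mathfrak a\cdot G^{-1}$. By \eqref{eq:ext} and Lemma~\ref{lem:toric}, there is a surjection $\mathfrak a\to\OO_{Y_q}$. Outside a subset of codimension two in $Y_q$, the branches of $\XX$ are smooth except for at most one cross-cap. There $\XX$ is log canonical, so $\mathfrak a=\OO$ and the surjection is multiplication by a function. This function extends to $Y_q$. Hence, $\mathfrak a$ contains a unit, and $F_0=\OO\cdot G^{-1}$.

By \eqref{eq:ext} and Lemma~\ref{lem:toric} again, \eqref{eq:koszul} has no cohomology in degree $0$ if $j\geq1$, and none in degree $-1$ if $j\geq2$. This says that $\gr^F$ is generated in degree zero and that its relations are generated in degree one. The relations of degree one are the vector fields $\eta$ with $\eta(G^{-1})\in\OO\cdot G^{-1}$, which are the logarithmic ones.
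\end{proof}

We return to the unfolding of Section~\ref{sec:critical}.

\begin{corollary}\label{cor:nodal}
Let $z$ be a nodal point of $\II$. Then $z\in C$, and $C$ does not split at $z$.
\end{corollary}
\begin{proof}
Take $H=G$ and write $I_j=I_j^1(G)$. Identify $\BB[G^{-1}]$ with $\OO[G^{-1},s]G^s$, where $s=-\partial_cc$. Evaluation at $s=-1$ maps $F_jV^1\BB$ onto $F_j\OO(*\XX)$, by \cite[Theorem A]{MP2}. An element of the kernel is $(s+1)v$, with $v$ of degree less than $j$. Here $v\in V^1$, because $s+1$ is injective on $\gr_V^\beta$ for $\beta<1$. Therefore
\[ I_j/G\,I_{j-1}\cong\gr_j^F\OO(*\XX). \]
Theorem~\ref{thm:hodge} and induction on $j$ give $I_j=J^j$. They also show that the fiber of $\Bl$ over $z$ is the projective space of covectors that annihilate $\Der(-\log\XX)$ at $z$.

Hence, the fiber of $\widetilde C$ over $z$ is the projective space of covectors that annihilate both $\Der(-\log\XX)$ and the $\partial_{y_i}$. It is non-empty, because $f_u$ is unstable at $y$ exactly when these vector fields do not span the tangent space at $z=(y,u)$. By Lemma~\ref{lem:regular}, $z\in C$ and the blow-up of $J$ in $C$ has a connected fiber over $z$.

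If $C$ split at $z$, Theorem~\ref{thm:split} would give $J^j\OO_C=J^j\OO_{C_1}\times J^j\OO_{C_2}$ for $j\gg0$. The blow-up of $C$ would then be the disjoint union of those of $C_1$ and $C_2$, and both have points over $z$. This is a contradiction.
\end{proof}

\section{Multiple points in any corank}\label{sec:corank}

In this section $n\leq8$, that is, $m\leq 9$. By \eqref{eq:weak}, $\II=C\cap\XX$ has pure codimension $m+1$ in $T$. Let $M_k\subseteq \XX$ be the analytic set of points of length at least $k$.

\subsection{Dimension counts}
Since $d$ is large, the inclusion in $Z_z$ of a given scheme of length $\ell$ imposes $m\ell$ independent conditions on $z$. For a family $\mathcal Z$ of subschemes of length $\ell$ of the source, put
\[ e(\mathcal Z)=m\ell-\dim\mathcal Z. \]
The pairs $(z,Z)$ with $Z\in\mathcal Z$ and $Z\subseteq Z_z$ form a set of dimension at most $\dim T-e(\mathcal Z)$. The number $e$ is additive over the points of the support. For a family defined by isomorphism types it does not depend on $n$, because one more variable adds $\ell$ to both terms. So it can be computed in $\CC^3$, or in $\CC^2$ for planar schemes.

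The punctual Hilbert scheme of $\CC^3$ is the closure of its curvilinear locus, of dimension $2\ell-2$, when $\ell\leq11$ \cite{JK}. Hence, for punctual schemes of embedding dimension at most three and length $\ell\leq11$,
\begin{equation}\label{eq:e1}
e\geq2\ell-1,\qquad\text{and}\qquad e\geq2\ell\ \text{ if they are not curvilinear.}
\end{equation}

A planar scheme is nodal unless all the quadratic parts of the elements of its ideal are multiples of one square. So a punctual scheme that is not nodal contains a copy of
\[ W_3=\operatorname{Spec}\CC[x_1,x_2,x_3]/(x_1,x_2,x_3)^2\quad\text{or}\quad W_2=\operatorname{Spec}\CC[x_1,x_2]/(x_1^2,x_1x_2^2,x_2^3). \]
The non-nodal punctual schemes of length at most six and embedding dimension at most three are listed below. The second row is the dimension of the family with a fixed support, in $\CC^3$ for the first four columns and in $\CC^2$ for the last two.
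\[
\begin{array}{c|cccc|cc}
\text{type or Hilbert function}&W_3&(1,3,1)&(1,3,2)&(1,3,1,1)&W_2&\text{length }6\\\hline
\text{dimension}&0&5&8&7&1&3\\
e&13&12&13&14&12&13
\end{array}
\]
In particular, the non-nodal points form a closed analytic subset of $T$ of codimension at least $12$. Together with \eqref{eq:e1}, the table gives, for $\ell\leq 11$,
\begin{equation}\label{eq:e2}
e\geq\max(12,\ell+7)\qquad\text{for non-nodal punctual schemes in }\CC^3.
\end{equation}

Let $T'\subseteq T$ be the open set where every point of $Z_z$ has embedding dimension at most $3$ and length at most $9$. Corank four occurs in codimension $21$. So, by \eqref{eq:e1} with $\ell=10$, the complement of $T'$ has codimension at least $19$.

\begin{lemma}\label{lem:pairs}
The pairs $(z,Z)$ such that $z\in T'$ is not nodal, $Z\subseteq Z_z$ and $\theta_Z$ is not onto form a set of dimension at most $\dim T-m-3$.
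\end{lemma}
\begin{proof}
Let $p$ be a point where $Z_z$ is not nodal, and let $r\in\{2,3\}$ be the embedding dimension there. Choose a copy $W\subseteq Z_z$ of $W_r$ at $p$. Let $Z_p$ be the part of $Z$ at $p$, of length $\ell$. Every other point of $Z$ adds at least $1$ to $e$. If $W\subseteq Z_p$, then $e\geq12\geq m+3$ by \eqref{eq:e2}, and we are done. Otherwise we count pairs $(Z_p,W)$, with
\[ e'=m\cdot\operatorname{length}(Z_p\cup W)-\dim\{(Z_p,W)\}, \]
which we compute in $\CC^r$.

Assume first that $Z_p\not\subseteq W$. If $r=3$, then either $Z_p$ is curvilinear with $\ell\geq3$ and $e'\geq(2\ell-1)+8$, or it has embedding dimension two with $\ell\geq4$ and $e'\geq2\ell+4$. If $r=2$, let $i<\ell$ be the length of $Z_p\cap W$. Since $W$ depends on one parameter,
\[ e'\geq e(Z_p)+3(5-i)-1. \]
If $Z_p$ is curvilinear, then $i\leq3$ and $e'\geq15-i$. If it is not, then $i\leq4$ and $e'\geq16-i$. In all these cases $e'\geq12$.

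Assume now that $Z_p\subseteq W$. The subschemes of $W_r$ depend on at most $r-1$ parameters, so $e'\geq11$. This finishes the proof if $m\leq8$.

For $m=9$, the only case left is that $Z=Z_p$ is a general member of an $(r-1)$-dimensional family of subschemes of $W$. It is enough to see that the failure of surjectivity of $\theta_Z$ is one more condition. So we need a map that contracts $W$ and has $\theta_Z$ onto. Take
\[ (x,v)\longmapsto\Big(\varphi(x)+\sum_{i=1}^{8-r}v_i\psi_i(x),\ v\Big),\qquad x\in\CC^r, \]
where $\varphi:\CC^r\to\CC^{r+1}$ vanishes on $W$. The cokernel of $\theta_Z$ is the quotient of $\OO_Z^{r+1}/d\varphi(\OO_Z^r)$ by the $r+1$ constants and the $8-r$ arbitrary vectors $\psi_i$. So we only need $\dim\OO_Z^{r+1}/d\varphi(\OO_Z^r)\leq9$. This is automatic unless $(r,\ell)$ is $(3,3)$ or $(2,4)$, where we need three independent elements in the image of $d\varphi$. In the first case $Z=W\cap\{x_3=0\}$, and we take the three partial derivatives of $\varphi=(x_1^2,x_2^2,x_1x_3,0)$. In the second case $x_1x_2$ and $x_2^2$ are non-zero in $\OO_Z$, and we take $\partial_1\varphi$, $\partial_2\varphi$ and $x_2\partial_1\varphi$ for $\varphi=(x_1^2,x_1x_2^2,x_2^3)$.
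\end{proof}

\begin{lemma}\label{lem:top}
Let $z\in\II\cap T'$ have length $k$. Then $(M_k,z)$ is smooth of codimension $k$. If $k\geq m+1$, it is contained in $\II$. If $k\leq m+1$, then $(\II\cap M_k,z)$ is the support of a Cohen--Macaulay space of codimension $m+1$ in $T$.
\end{lemma}
\begin{proof}
Each local algebra of $Z_z$ is defined by four equations in $\CC^3$. Complete and almost complete intersections are smooth points of the Hilbert scheme of $\CC^3$, on its smoothable component (see \cite[Section 1]{JRS}). This property does not depend on the embedding, so the Hilbert scheme of the source is smooth of dimension $nk$ at $Z_z$. Near $z$, the relative Hilbert scheme of $k$ points of $F$ embeds in $T$ with image $M_k$, and it is smooth over the Hilbert scheme of the source. This proves the first claim.

On $M_k$, the maps $\theta_{Z_z}$ form a morphism of vector bundles of ranks $nk+m$ and $mk$, and $\II\cap M_k$ is the locus where it is not onto. This is all of $M_k$ if $k\geq m+1$. Otherwise, it is a determinantal locus with expected codimension $m+1-k$ in $M_k$. This codimension is attained, because $\II$ has codimension $m+1$ in $T$, and so the locus is Cohen--Macaulay.
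\end{proof}

\subsection{Absence of splittings}

\begin{theorem}\label{thm:nosplit}
If $n\leq8$, the critical space does not split.
\end{theorem}
\begin{proof}
Assume that $C=C_1\cup C_2$ splits. By Remark~\ref{rem:local} and Corollary~\ref{cor:nodal},
\begin{equation}\label{eq:disjoint}
C_1\cap C_2\text{ contains no nodal point.}
\end{equation}
Both $C_i$ have codimension $m$ in the smooth space $T$, so each component of $C_1\cap C_2$ has codimension at most $2m\leq18$. Let $z$ be a general point of one of them, and let $q$ be its length. Then $z\in T'$. Adding \eqref{eq:e1} and \eqref{eq:e2} over the points of $Z_z$, we get $q+7\leq2m$. Hence,
\[ q\leq m+2. \]

We claim that both $C_i$ contain nodal points of length $q$ arbitrarily close to $z$. Take a small neighbourhood of $z$ in $T'$ in which every component of $C_i\cap\XX$ contains $z$. These components have codimension $m+1<12$, so they contain nodal points. Let $k$ be the largest length of a nodal point of $C_i\cap\XX$, and assume that $k<q$. In particular, $k\leq m+1$.

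Near a nodal point of $C_i\cap\XX$ of length $k$ we have $\II\subseteq C_i$, by \eqref{eq:disjoint}. So Lemma~\ref{lem:top} gives a component $\Gamma$ of $C_i\cap\XX$ whose general point has length $k$. Let $\widetilde\Gamma$ be the closure, in the relative Hilbert scheme of $k$ points of $F$, of the set of pairs $(z',Z_{z'})$ with $z'\in\Gamma\setminus M_{k+1}$. It is irreducible and proper over $\Gamma$, and $\theta_Z$ is not onto at any of its points.

The preimage of $M_{k+1}$ in $\widetilde\Gamma$ is locally defined by one equation. Indeed, by \cite{MPe}, the direct image under $F$ of the structure sheaf has a symmetric presentation $\lambda:\mathcal F^*\to\mathcal F$, with $\mathcal F$ free. On $\widetilde\Gamma$ we have a surjection $\mathcal F\to\TT$ onto the tautological bundle, which vanishes on the image of $\lambda$. By symmetry, $\lambda$ induces a map
\[ \mathcal F^*/\TT^*\longrightarrow\ker(\mathcal F\to\TT) \]
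between bundles of the same rank. Its determinant vanishes exactly where the length exceeds $k$.

This preimage is not empty, since $z\in\Gamma\cap M_{k+1}$. So it has dimension $\dim T-m-2$. By Lemma~\ref{lem:pairs}, one of its points lies over a nodal point. This is a nodal point of $C_i\cap\XX$ of length greater than $k$, which is absurd. The claim is proved.

Finally, the nodal part of the germ $(\II\cap M_q,z)$ is connected. If $q=m+2\leq11$, it is the complement of a proper analytic subset in a smooth germ. If $q\leq m+1$, it is the complement of a subset of codimension at least $12-(m+1)\geq2$ in a Cohen--Macaulay germ, and Hartshorne's connectedness theorem \cite{Har} applies. However, this nodal part is covered by its intersections with $C_1$ and $C_2$. These are closed in it, disjoint by \eqref{eq:disjoint}, and non-empty by the claim. This is a contradiction.
\end{proof}

\section{The conjecture on coalescence of instabilities}\label{sec:conj}

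\begin{conjecture}[see {\cite[Section 7]{GC}}]\label{conj}
Let $f_t$ be a one-parameter deformation of an $\eqA$-finite germ $f:(\CC^n,S)\to(\CC^{n+1},0)$. For $|t|$ small enough, if $\im f_t$ is contractible then $f_t$ has at most one instability.
\end{conjecture}

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} is true in the following cases:
\begin{enumerate}[\itshape(i)]
\item $n\leq8$, for every $\eqA$-finite germ $f$;
\item $n$ is arbitrary and $f$ is nodal, in particular if $f$ has corank one.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume that there are arbitrarily small $t$ such that $\im f_t$ is contractible and $f_t$ has at least two instabilities, and put $u_0=(t,0,0)$. By \eqref{eq:siersma}, the fiber of $C$ over $u_0$ lies in $\XX$. It contains the instabilities of $f_t$, by \eqref{eq:weak} in the first case and by Corollary~\ref{cor:nodal} in the second. By Proposition~\ref{prop:gab}, $C$ splits at the origin. This contradicts Theorem~\ref{thm:nosplit} in the first case, and Corollary~\ref{cor:nodal} in the second.
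\end{proof}

In terms of image Milnor numbers, this is the non-splitting theorem in its usual form.

\begin{corollary}
Let $f:(\CC^n,S)\to(\CC^{n+1},0)$ be unstable and $\eqA$-finite, with $n\leq8$ or of corank one. If $\sum_y\mu_I(f_t;y)=\mu_I(f)$ and $|t|$ is small enough, then $f_t$ has exactly one instability.
\end{corollary}
\begin{proof}
The difference $\mu_I(f)-\sum_y\mu_I(f_t;y)$ is $\beta_n(\im f_t)$, by \cite[Theorem 2.8]{GN1}. So $\im f_t$ is contractible, and there is at most one instability. There is at least one, because $\mu_I(f)>0$.
\end{proof}

Some restriction on the germs or on the dimensions is necessary. Outside the nice dimensions, the critical points of a modulus are instabilities, and they can coalesce.

\begin{theorem}\label{thm:false}
Conjecture~\ref{conj} is false for every $n\geq16$, already for mono-germs of corank three.
\end{theorem}
\begin{proof}
We start with a family on the boundary of the nice dimensions,
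\[ \varphi_\lambda=\big(x_1^2+\lambda x_2x_3,\ x_2^2+\lambda x_3x_1,\ x_3^2+\lambda x_1x_2,\ x_1x_2x_3\big). \]
For general $\lambda$, its local algebra $Q$ has Hilbert function $(1,3,3)$. The space $Q^4/d\varphi_\lambda(Q^3)$ is graded, with no part of positive degree. Its part of degree zero is spanned by $\partial_\lambda\varphi_\lambda\neq0$. Its part of negative degree has dimension $3\cdot4+7-3=16$, and contains the four constants. Unfolding the other twelve directions, we obtain maps $h_\lambda:\CC^{15}\to\CC^{16}$ that are weighted homogeneous, with positive weights that do not depend on $\lambda$. The map $(h_\lambda,\lambda)$ is stable over all but finitely many $\lambda$.

For general $\lambda$, the map $h_\lambda$ is stable outside the origin. Indeed, by Mather's computation of the nice dimensions \cite{Mat}, $(h_\lambda,\lambda)$ has finitely many contact classes outside an algebraic set of codimension $15$ in the source. That set is at most a curve and is $\CC^*$-invariant, so it lies in the union of the $\lambda$-axis and finitely many fibers of $\lambda$. By Sard's theorem, the general fiber of $\lambda$ is transverse to the finitely many remaining strata of the image.

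Fix a general $\lambda_0$. For $v\in\CC^{n-15}$, put $k_t(v)=v_1^3-3tv_1+v_2^2+\dots+v_{n-15}^2$ and
\[ f_t(x,v)=\big(h_{\lambda_0+k_t(v)}(x),\ v\big),\qquad x\in\CC^{15}. \]
This map is stable over the complement of $\{0\}\times\CC^{n-15}$, where it is an unfolding of a stable germ. By Mather's criterion, it is stable at $(0,v)$ if, and only if, $dk_t(v)\neq0$. So $f_0$ is $\eqA$-finite, and $f_t$ has two instabilities for $t\neq0$. On the other hand, the weighted scalings of $\CC^{16}$ retract $\im f_t$ onto a ball in $\{0\}\times\CC^{n-15}$. Hence, $\im f_t$ is contractible.
\end{proof}

\section{Conclusions and open problems}\label{sec:open}

The instabilities in Theorem~\ref{thm:false} come from a modulus and carry no vanishing homology. This cannot happen in the nice dimensions, by \eqref{eq:weak}. Our proof does not cover all of these dimensions. The bound $n\leq8$ is used only in Section~\ref{sec:corank}, where it comes from the codimension $12$ of the first non-nodal algebra.

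\begin{oproblem}
Decide Conjecture~\ref{conj} for non-nodal germs with $9\leq n\leq15$.
\end{oproblem}

Proposition~\ref{prop:gab} and Theorem~\ref{thm:split} hold in every dimension and corank. So the first step towards this problem is to extend the local computation of Section~\ref{sec:nodal}.

\begin{oproblem}
Determine the stable germs for which the conclusion of Theorem~\ref{thm:hodge} holds. In particular, decide whether it holds for all stable germs in the nice dimensions.
\end{oproblem}

\end{document}
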